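\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\title{\bf A short proof of the local convergence of uniform triangulations in high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Budzinski and Louf stating that uniform triangulations with genus proportional to their size converge locally to the Planar Stochastic Hyperbolic Triangulations (PSHT). The argument is built around the ratio between the numbers of triangulations of two consecutive sizes. Counting vertices of degree one shows that this ratio varies slowly at most sizes, and at such sizes Tutte's equation yields the local limit directly. No tightness argument, classification of Markovian triangulations or ergodicity argument is needed. We also compute the mean inverse root degree of the PSHT in a few lines.
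\end{abstract}

\section*{Introduction}

\paragraph{Random triangulations in high genus.}
Large uniform triangulations of the sphere converge locally to the Uniform Infinite Planar Triangulation (UIPT) of Angel and Schramm \cite{AS03}. When the genus grows linearly with the size, the average degree stays above $6$, and a different limit has to appear. Benjamini and Curien conjectured that it is one of the Planar Stochastic Hyperbolic Triangulations constructed in \cite{Cur16}. In the type-I setting, where loops and multiple edges are allowed, the PSHT were defined in \cite{B16}. They are random triangulations of the plane $\TT_\lambda$ indexed by $0<\lambda\leq\lambda_c=\frac{1}{12\sqrt3}$, and $\TT_{\lambda_c}$ is the UIPT. The conjecture was proved, for type-I triangulations, by Budzinski and Louf \cite{BL}. The purpose of this paper is to give a much shorter proof of their theorem.

\paragraph{The PSHT as local limits.}
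Let $\T(n,g)$ be the set of rooted type-I triangulations with $2n$ faces and genus $g$, let $\tau(n,g)$ be its cardinality, and let $T_{n,g}$ be uniform in $\T(n,g)$. For $\lambda\in(0,\lambda_c]$, define $h\in\left(0,\frac14\right]$ and $d(\lambda)$ by
\begin{equation}\label{eqn_h_d}
\lambda=\frac{h}{(1+8h)^{3/2}},\qquad
d(\lambda)=\frac{h}{(1+8h)\sqrt{1-4h}}\,\log\frac{1+\sqrt{1-4h}}{1-\sqrt{1-4h}},
\end{equation}
with $d(\lambda_c)=\frac16$ by continuity. We will check that $d$ is a bijection from $(0,\lambda_c]$ onto $\left(0,\frac16\right]$. For $\theta\in\left[0,\frac12\right)$, we write $\lambda(\theta)$ for the solution of $d(\lambda)=\frac{1-2\theta}{6}$.

\begin{thm}[\cite{BL}, Theorem 1]\label{main_thm}
If $\frac{g_n}{n}\to\theta\in\left[0,\frac12\right)$, then
\[T_{n,g_n}\xrightarrow[n\to+\infty]{(d)}\TT_{\lambda(\theta)}\]
for the local topology.
\end{thm}

\paragraph{Earlier proofs.}
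The proof in \cite{BL} has four parts. First, the sequence is shown to be tight, with planar and one-ended subsequential limits. Second, weakly Markovian triangulations of the plane are classified through the Hausdorff moment problem, so that every limit is a PSHT with a random parameter. Third, a surgery called the two holes argument is used to prove that this parameter is deterministic. Fourth, the mean inverse root degree of $\TT_\lambda$ is obtained from a separate computation for type-II triangulations, by means of a core decomposition and of uniform spanning forests.

Budzinski \cite{B21} later extended the classification to multi-ended triangulations, and deduced a shorter proof in the case $\theta=0$. Recently, Lions \cite{Lions} generalized Theorem~\ref{main_thm} to triangulations with boundaries. He replaces the Goulden--Jackson recurrence \cite{GJ08}, on which the first part above relies, by coarse entropy estimates, and otherwise follows the strategy of \cite{BL}. Our simplification goes in another direction. We keep the recurrence, through the same two inequalities as in \cite{BL}, but we dispense with tightness, the classification and the two holes argument, and the degree computation becomes elementary.

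\paragraph{Strategy of the proof.}
The central object is the ratio
\[r(n,g)=\frac{\tau(n-1,g)}{\tau(n,g)}.\]
In \cite{BL}, its convergence is a corollary of Theorem~\ref{main_thm}. We proceed in the opposite order, in three steps.
\begin{enumerate}
\item Suppose that $r(n+j,g)\to\lambda>0$ for every fixed $j\in\Z$. Then Tutte's equation and an induction on the perimeter give the limit of the probability to see a given disc around the root. It is the corresponding probability in $\TT_\lambda$, and this is enough for local convergence.
\item In this situation, comparing the mean inverse root degrees forces $\lambda=\lambda(\theta)$.
\item The ratio $r(n,g)$ is the probability that the root vertex has degree one, and the Cauchy--Schwarz inequality gives $r(n,g)\leq r(n-1,g)+\frac{1}{6n}$. A bounded, almost monotone sequence is almost constant on most short intervals. Hence the first two steps apply at some size slightly smaller than $n$ and at some size slightly larger than $n$, and $r(n,g)$ is squeezed between the two ratios.
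\end{enumerate}

\paragraph{Results and ideas from other works.}
Apart from standard facts on maps, we use without proof the Goulden--Jackson recurrence (Theorem~\ref{thm_GJ}) and the basic formulas for the PSHT and for planar triangulations listed in Section~\ref{subsec_psht}. No result of \cite{BL}, \cite{B21} or \cite{Lions} is assumed. Three ideas do come from \cite{BL}: the way the recurrence is used, the bounded ratio lemma (for which we give a shorter version of their contraction argument), and the identification of $\lambda$ by the inverse degree. The third step above is inspired by Kesten's ratio limit theorem for self-avoiding walks \cite{Kes63} (see also \cite[Chapter 7]{MS93}), where a local pattern also provides a one-sided bound on the increments of a ratio. Our degree computation rests on the radius one case of Krikun's skeleton decomposition \cite{Kri03}, which was used to study a root degree in \cite[Section 5.2]{AMS}.

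\paragraph{Structure of the paper.}
Section~\ref{sec_prelim} contains definitions and classical facts. In Section~\ref{sec_ratio}, we prove two elementary estimates on $r(n,g)$. The first step above is carried out in Section~\ref{sec_local}, and the other two in Section~\ref{sec_parameter}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Definitions}

Maps are connected and oriented. A \emph{triangulation} is a map whose faces have degree $3$, rooted at an oriented edge whose origin is denoted by $\rho$. The degree of a vertex is the number of oriented edges leaving it, and a \emph{leaf} is a vertex of degree $1$. For $n\geq1$, an element of $\T(n,g)$ has $6n$ oriented edges and $n+2-2g$ vertices, and $\tau(n,g)>0$ if and only if $0\leq g\leq\frac{n+1}{2}$. We set $\tau(0,0)=1$ and $\tau(0,g)=0$ for $g\neq0$. The law of $T_{n,g}$ is unchanged when the root is resampled uniformly among the $6n$ oriented edges. In particular,
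\begin{equation}\label{eqn_euler}
\E\left[\frac{1}{\deg_{T_{n,g}}(\rho)}\right]=\frac{n+2-2g}{6n}.
\end{equation}

A \emph{triangulation of the $p$-gon} is a map of any genus in which all faces are triangles, except for one external face bounded by a simple cycle of length $p$. It is rooted on this cycle, with the external face on the right. The map reduced to one edge between two vertices counts as a triangulation of the $2$-gon. A \emph{triangulation of the $(i,j)$-gon} is defined likewise, with two ordered external faces whose boundaries are simple, rooted and vertex-disjoint. As in \cite{BL}, the numbers of such maps with genus $g$ and $n+2-2g$ vertices are denoted by $\tau_p(n,g)$ and $\tau_{i,j}(n,g)$. They vanish for $n<0$.

A \emph{triangulation with a hole} is a finite rooted \emph{planar} map $t$ made of triangles and of one marked face, the hole, bounded by a simple cycle. We write $t\subset T$ if $T$ is obtained by gluing a (finite or infinite) triangulation of a polygon into the hole. Since $t$ is rooted, this filling is determined by $T$. Therefore, if $t$ has $v$ vertices and its hole has perimeter $p$, then
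\begin{equation}\label{eqn_proba_t}
\P\left(t\subset T_{n,g}\right)=\frac{\tau_p(n-v+p,g)}{\tau(n,g)}.
\end{equation}

For $R\geq1$, the \emph{ball} $B_R(T)$ consists of the faces of $T$ having a vertex at distance at most $R-1$ from $\rho$. Convergence in distribution for the local topology means that, for every $R$, the law of the ball of radius $R$ converges. We group the faces outside $B_R(T)$ into \emph{components} by adjacency along edges. If $T$ is a triangulation of the plane (infinite, planar, one-ended, with finite degrees), exactly one component is infinite. The faces that are not in it form the \emph{hull} $B_R^\bullet(T)$. The hull and its complement are both connected in the dual graph, so by planar duality they are separated by a simple cycle. Thus the hull is a triangulation with a hole.

Finally, a \emph{$\theta$-sequence} is a sequence of pairs $(n_k,g_k)$ with $n_k\to+\infty$ and $\frac{g_k}{n_k}\to\theta$, where $\theta\in\left[0,\frac12\right)$. We will omit the index $k$, and speak of limits \emph{along} the sequence $(n,g)$.

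\subsection{Combinatorics}

We first state the recurrence of Goulden and Jackson, with its boundary terms written out.

\begin{thm}[\cite{GJ08}]\label{thm_GJ}
For $n\geq2$ and $g\geq0$, we have
\begin{align*}
(n+1)\tau(n,g)={}&4n(3n-2)(3n-4)\,\tau(n-2,g-1)+4(3n-1)\,\tau(n-1,g)\\
&+4\sum_{\substack{n_1+n_2=n-2\\ g_1+g_2=g}}(3n_1+2)(3n_2+2)\,\tau(n_1,g_1)\tau(n_2,g_2),
\end{align*}
where the indices in the sum are nonnegative.
\end{thm}

Apply this at size $n+2$, and keep either the first term or a part of the sum. Since $4(3n_1+2)(3n_2+2)\geq a(n+3)$ when $n_1+n_2=n$ and $n_1,n_2\geq a$, we get, for all $n,a\geq1$,
\begin{equation}\label{eqn_GJ}
\tau(n,g-1)\leq\frac{\tau(n+2,g)}{n^2},\qquad
\sum_{\substack{n_1+n_2=n,\ n_1,n_2\geq a\\ g_1+g_2=g}}\tau(n_1,g_1)\tau(n_2,g_2)\leq\frac{\tau(n+2,g)}{a}.
\end{equation}
This is all that we will need from Theorem~\ref{thm_GJ}.

Some operations are easier to describe on the dual of a triangulation, which is a cubic map with $2n$ vertices. The oriented edges leaving a vertex correspond to the edge-sides along the dual face. Hence the dual is rooted at a \emph{side}, and the face containing this side corresponds to $\rho$. To \emph{smooth} a vertex of degree $2$ means to erase it and merge its two edges. The next lemma is the classical root transformation.

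\begin{lem}\label{lem_leaf}
For $n\geq2$, there is a bijection from $\T(n-1,g)$ to the set of elements of $\T(n,g)$ in which $\rho$ is a leaf. It increases the number of leaves by at most $1$.
\end{lem}

\begin{proof}
In the dual, put a new vertex $x$ on the root edge. On the root side, attach to $x$ a new edge ending with a loop, and move the root inside this loop. One face of degree $1$ is created, and no degree of an existing face decreases. Conversely, a face of degree $1$ is bounded by a loop, which is attached by an edge to another vertex $x$. Remove the loop with its vertex and this edge, smooth $x$ (which is possible since $n\geq2$), and root the map at the side where the edge was attached.
\end{proof}

\begin{lem}\label{lem_polygons}
For $n,g\geq0$ and $p,i,j\geq1$, we have
\[\tau_p(n,g)\leq\tau_1(n,g)=\tau(n,g)\qquad\text{and}\qquad\tau_{i,j}(n,g)\leq(n+3)\,\tau(n+1,g).\]
\end{lem}

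\begin{proof}
Consider a boundary of length at least $2$. Glue a triangle along its root edge and the next edge, and move the root to the third side. This is injective, shortens the boundary by $1$, and preserves the genus and the number of vertices. Hence $\tau_p\leq\tau_1$ and $\tau_{i,j}\leq\tau_{1,1}$.

Drawing a pendant edge inside an external face of degree $1$ turns this face into a triangle and adds a leaf. So $\tau_1(n,g)$ counts the elements of $\T(n+1,g)$ in which $\rho$ is a leaf, and it equals $\tau(n,g)$ by Lemma~\ref{lem_leaf} (or by inspection if $n=0$). The same operation, performed in the second external face of a triangulation of the $(1,1)$-gon, gives a triangulation of the $1$-gon with one marked vertex among at most $n+3$. Thus $\tau_{1,1}(n,g)\leq(n+3)\tau_1(n+1,g)$.
\end{proof}

We also recall Tutte's equation \cite{Tut62} in arbitrary genus.

\begin{lem}\label{lem_tutte}
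For $n,p\geq1$ and $g\geq0$, we have
\begin{equation}\label{eqn_tutte}
\tau_p(n,g)=\tau_{p+1}(n,g)+\sum_{\substack{i+j=p+1\\ i,j\geq1}}\Bigg(\tau_{i,j}(n-1,g-1)+\sum_{\substack{n_1+n_2=n-1\\ g_1+g_2=g}}\tau_i(n_1,g_1)\tau_j(n_2,g_2)\Bigg).
\end{equation}
\end{lem}

\begin{proof}
Since $n\geq1$, the map is not a single edge, so there is a triangle on the left of the root edge. Let $x$ be its third vertex, and delete the root edge. If $x$ was not on the boundary, we obtain a triangulation of the $(p+1)$-gon. Otherwise, the new external face visits $x$ twice, and we split $x$ into two vertices along these two corners. This creates two simple disjoint boundaries, which we root at the two remaining sides of the triangle. Their lengths satisfy $i+j=p+1$ and encode the position of $x$. The result is either connected with genus $g-1$, or made of two maps whose genera add up to $g$. In both cases it has $n+3-2g$ vertices, which gives the sizes in \eqref{eqn_tutte}. All these operations are reversible.
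\end{proof}

\subsection{The PSHT}\label{subsec_psht}

The following facts can be found in \cite[Section 1]{B16}; the enumerative ones are due to Krikun \cite{Kri07}. Let
\[Z_p(\lambda)=\sum_{m\geq0}\tau_p(m,0)\,\lambda^{m+2-p}\]
be the generating function of planar triangulations of the $p$-gon, counted by inner vertices. It is finite if and only if $\lambda\leq\lambda_c$. In this case, with $h$ as in \eqref{eqn_h_d},
\begin{equation}\label{eqn_Z2}
Z_2(\lambda)=(1-h)\sqrt{1+8h}.
\end{equation}
For $\lambda\in(0,\lambda_c]$, the PSHT $\TT_\lambda$ is the random triangulation of the plane such that, for every triangulation $t$ with $v$ vertices and a hole of perimeter $p$,
\begin{equation}\label{eqn_psht}
\P\left(t\subset\TT_\lambda\right)=C_p(\lambda)\lambda^v,\qquad\text{where}\quad
C_p(\lambda)=\frac1\lambda\left(8+\frac1h\right)^{p-1}\sum_{q=0}^{p-1}\binom{2q}{q}h^q.
\end{equation}
These constants satisfy the peeling equation, obtained by revealing one triangle next to $t$:
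\begin{equation}\label{eqn_peeling}
C_p(\lambda)=\lambda C_{p+1}(\lambda)+2\sum_{\substack{i+j=p+1\\ i,j\geq1}}Z_i(\lambda)C_j(\lambda),\qquad p\geq1.
\end{equation}

\section{Two estimates on the ratio}\label{sec_ratio}

By Lemma~\ref{lem_leaf}, for $n\geq2$, the ratio $r(n,g)$ is the probability that $\rho$ is a leaf in $T_{n,g}$. In particular, it lies in $[0,1]$. We show here that it does not tend to $0$, and that it can only increase slowly with $n$.

\subsection{The bounded ratio lemma}

\begin{lem}\label{lem_bounded}
Let $n\geq\max(2,2g)$ and $D=\frac{12n}{n+2-2g}$. Then $r(n,g)\geq\frac{1}{D(D+2)}$.
\end{lem}

\begin{proof}
We work with the dual cubic maps, which have $V=n+2-2g\geq2$ faces. Call a side \emph{good} if its face has degree at most $D$ and the opposite side lies in another face. The degrees add up to $6n$, so at least $V/2$ faces have degree at most $D$. Since $V\geq2$, each of them is adjacent to another face, and so has a good side. By rerooting invariance, a proportion at least $\frac{V}{12n}=\frac1D$ of the $\tau(n,g)$ rooted maps have a good root. We now bound their number from above.

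If the root edge is a loop, one of its two sides bounds a face of degree $1$. By Lemma~\ref{lem_leaf}, this accounts for at most $2\tau(n-1,g)$ maps.

Otherwise, the contour of the root face follows the root side from a vertex $y$ to a vertex $x\neq y$, and then returns from $x$ to $y$ in fewer than $D$ steps. Delete the root edge. As it separates two distinct faces, the map remains connected and keeps its genus. Smooth $x$ and $y$, and root the map at the side where the deleted edge was attached to $x$. We get the dual of an element of $\T(n-1,g)$. To recover the original map, put $x$ back on the root side, follow the contour of the face from $x$, put $y$ on one of the first $D$ sides that are met, and join $x$ to $y$ inside the face. So this case accounts for at most $D\tau(n-1,g)$ maps.

Altogether, $\frac1D\tau(n,g)\leq(D+2)\tau(n-1,g)$.
\end{proof}

\subsection{Almost monotonicity}

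\begin{lem}\label{lem_monotone}
For $n\geq\max(3,2g)$, we have $r(n,g)\leq r(n-1,g)+\frac{1}{6n}$.
\end{lem}

\begin{proof}
Let $L_n$ be the number of leaves of $T_{n,g}$. Each leaf is the origin of exactly one oriented edge, so rerooting invariance gives
\[\E[L_n]=6n\,r(n,g)\qquad\text{and}\qquad\E\left[L_n\,|\,\rho\text{ is a leaf}\,\right]=\frac{\E[L_n^2]}{\E[L_n]}\geq\E[L_n].\]
On the other hand, conditionally on $\rho$ being a leaf, $T_{n,g}$ is distributed as the image of $T_{n-1,g}$ under the bijection of Lemma~\ref{lem_leaf}. The conditional expectation is thus at most $\E[L_{n-1}]+1$, and we obtain $6n\,r(n,g)\leq6(n-1)\,r(n-1,g)+1$.
\end{proof}

\section{From ratios to local limits}\label{sec_local}

This section is devoted to the following result.

\begin{prop}\label{prop_local}
Assume that, along a $\theta$-sequence $(n,g)$, we have $r(n+j,g)\to\lambda>0$ for every $j\in\Z$. Then $\lambda\leq\lambda_c$, and $T_{n,g}$ converges in distribution to $\TT_\lambda$ for the local topology.
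\end{prop}

Note that the assumption implies
\begin{equation}\label{eqn_shift}
\frac{\tau(n-m,g)}{\tau(n,g)}\longrightarrow\lambda^m\qquad\text{for every }m\in\Z.
\end{equation}

\subsection{Passing to the limit in Tutte's equation}

\begin{lem}\label{lem_limit}
Under the assumption of Proposition~\ref{prop_local}, we have $\lambda\leq\lambda_c$ and, for all $p\geq1$ and $m\in\Z$,
\begin{equation}\label{eqn_limit}
\frac{\tau_p(n-m,g)}{\tau(n,g)}\longrightarrow C_p(\lambda)\lambda^{p+m}.
\end{equation}
\end{lem}

\begin{proof}
For $p=1$, equation \eqref{eqn_tutte} gives $\tau(n,g)\geq\sum_{m}\tau_1(m,0)\tau(n-1-m,g)$. By \eqref{eqn_shift} and Fatou's lemma, $Z_1(\lambda)\leq1$, so $\lambda\leq\lambda_c$. From now on, we omit $\lambda$ in $C_p(\lambda)$ and $Z_p(\lambda)$.

We prove \eqref{eqn_limit} by induction on $p$, for all sequences satisfying the assumption. Since $(n-m,g)$ is also such a sequence, it is enough by \eqref{eqn_shift} to treat $m=0$ at each step. The case $p=1$ holds because $\tau_1=\tau$ and $C_1=\frac1\lambda$. Assume the result for all perimeters up to $p$, divide \eqref{eqn_tutte} by $\tau(n,g)$, and fix $i,j\geq1$ with $i+j=p+1$. By Lemma~\ref{lem_polygons}, \eqref{eqn_GJ} and \eqref{eqn_shift},
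\[\frac{\tau_{i,j}(n-1,g-1)}{\tau(n,g)}\leq\frac{(n+2)\,\tau(n,g-1)}{\tau(n,g)}\leq\frac{n+2}{n^2}\cdot\frac{\tau(n+2,g)}{\tau(n,g)}\longrightarrow0.\]
Next, fix $a\geq1$, take $n>2a$, and split the terms $\tau_i(n_1,g_1)\tau_j(n_2,g_2)/\tau(n,g)$ as follows.
\begin{itemize}
\item By Lemma~\ref{lem_polygons} and \eqref{eqn_GJ}, the terms with $n_1,n_2\geq a$ add up to at most $\frac{\tau(n+1,g)}{a\,\tau(n,g)}$, which tends to $\frac{1}{a\lambda}$.
\item There are boundedly many nonzero terms with $n_1<a$ and $g_1\geq1$, since $g_1\leq\frac{n_1+1}{2}$. Each of them tends to $0$. Indeed, using the first inequality of \eqref{eqn_GJ} $g_1$ times,
\[\tau_j(n_2,g-g_1)\leq\tau(n_2,g-g_1)\leq n_2^{-2g_1}\,\tau(n_2+2g_1,g),\]
and $n_2+2g_1-n$ is bounded.
\item Since $j\leq p$, the induction hypothesis shows that the terms with $n_1<a$ and $g_1=0$ have a sum converging to
\[\sum_{n_1<a}\tau_i(n_1,0)\,C_j\lambda^{j+1+n_1}=\lambda^pC_j\sum_{n_1<a}\tau_i(n_1,0)\lambda^{n_1+2-i}.\]
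\item The terms with $n_2<a$ are handled symmetrically.
\end{itemize}
Letting $a\to+\infty$, we see that the sum of all these terms converges to $\lambda^p(Z_iC_j+Z_jC_i)$. Hence, by \eqref{eqn_tutte} and then \eqref{eqn_peeling},
\[\frac{\tau_{p+1}(n,g)}{\tau(n,g)}\longrightarrow\lambda^p\Big(C_p-2\sum_{i+j=p+1}Z_iC_j\Big)=\lambda^{p+1}C_{p+1}.\qedhere\]
\end{proof}

\subsection{Convergence of the balls}

\begin{proof}[Proof of Proposition~\ref{prop_local}]
Combining \eqref{eqn_proba_t}, Lemma~\ref{lem_limit} and \eqref{eqn_psht}, we get
\begin{equation}\label{eqn_cv_t}
\P\left(t\subset T_{n,g}\right)\longrightarrow\P\left(t\subset\TT_\lambda\right)
\end{equation}
for every triangulation with a hole $t$. Fix $R\geq1$, and let $\mathcal H$ be the countable set of hulls of radius $R$ of triangulations of the plane. If $t\in\mathcal H$, then no vertex of its hole is within distance $R-1$ of $\rho$, and every edge of its hole borders a face of its ball $B_R(t)$. Therefore, whenever $t\subset T$, we have $B_R(T)=B_R(t)$, and the faces of $T\setminus t$ form one component of the complement of $B_R(T)$.

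This has two consequences. First, $t\subset\TT_\lambda$ if and only if $B_R^\bullet(\TT_\lambda)=t$. Second, for distinct $t,t'\in\mathcal H$, the events $\{t\subset T_{n,g}\}$ and $\{t'\subset T_{n,g}\}$ are disjoint as soon as $2n$ exceeds the total number of faces of $t$ and $t'$. Indeed, if both occurred, the components $T_{n,g}\setminus t$ and $T_{n,g}\setminus t'$ would share a face, and so would be equal.

Summing \eqref{eqn_cv_t} over larger and larger finite subsets of $\mathcal H$, we obtain, for every possible ball $b$,
\[\liminf\P\left(B_R(T_{n,g})=b\right)\geq\sum_{t\in\mathcal H,\ B_R(t)=b}\P\left(B_R^\bullet(\TT_\lambda)=t\right)=\P\left(B_R(\TT_\lambda)=b\right).\]
The right-hand sides add up to $1$ over all $b$, so the law of $B_R(T_{n,g})$ converges to that of $B_R(\TT_\lambda)$.
\end{proof}

\section{Identification of the parameter}\label{sec_parameter}

\subsection{The inverse root degree in the PSHT via wheels}

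\begin{prop}\label{prop_degree}
For $\lambda\in(0,\lambda_c]$, we have $\E\left[1/\deg_{\TT_\lambda}(\rho)\right]=d(\lambda)$. Moreover, $d$ is an increasing bijection from $(0,\lambda_c]$ onto $\left(0,\frac16\right]$.
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \a in {18,90,162,234,306} {
  \filldraw[fill=gray!35] (0,0) to[bend left=20] (\a:1.6) to[bend left=20] (0,0);
  \draw[thick] (\a:1.6) -- (\a+72:1.6);
  \fill (\a:1.6) circle (2pt);
}
\fill[red] (0,0) circle (2.5pt);
\end{tikzpicture}
\caption{A wheel of perimeter $5$, with $\rho$ in red. The hole is the outer face. Each gray region is a planar triangulation of the $2$-gon, possibly reduced to an edge.}\label{fig_wheel}
\end{figure}

\begin{proof}
A \emph{wheel} of perimeter $p\geq1$ is obtained from $p$ triangles, arranged cyclically around a common apex $\rho$, by inserting a planar triangulation of the $2$-gon between each triangle and the next (Figure~\ref{fig_wheel}). The $p$ bases bound the hole, and the root is any oriented edge leaving $\rho$.

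We claim that the hull $B_1^\bullet(\TT_\lambda)$ is a wheel. Let $e$ be an edge on its boundary. The face outside $e$ is not incident to $\rho$, whereas the face inside $e$ is. So the inner face is a triangle with base $e$ and apex $\rho$, and $\rho$ is not on the boundary. At each boundary vertex $x$, the triangles based on the boundary edges before and after $x$ provide two sides joining $x$ to $\rho$. By planarity, these sides either coincide or enclose a triangulation of the $2$-gon, which proves the claim. Conversely, if $t$ is a wheel and $t\subset\TT_\lambda$, then $t$ contains all the faces incident to $\rho$, and each edge of its hole borders such a face, so $t=B_1^\bullet(\TT_\lambda)$. Writing $v(t)$ for the number of vertices of $t$, we deduce from \eqref{eqn_psht} that
\[\E\left[\frac{1}{\deg_{\TT_\lambda}(\rho)}\right]=\sum_{p\geq1}C_p(\lambda)\sum_{\substack{t\text{ wheel of}\\ \text{perimeter }p}}\frac{\lambda^{v(t)}}{\deg_t(\rho)}.\]
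If we additionally mark an edge of the hole, the inner sum is multiplied by $p$. If we then forget the root, the factor $1/\deg_t(\rho)$ disappears, and what remains is an arbitrary $p$-tuple of planar triangulations of the $2$-gon. So the inner sum equals $\frac1p\lambda^{p+1}Z_2(\lambda)^p$.

By \eqref{eqn_Z2}, we have $\left(8+\frac1h\right)\lambda Z_2(\lambda)=1-h$. Inserting the value of $C_p(\lambda)$, we get
\[\E\left[\frac{1}{\deg_{\TT_\lambda}(\rho)}\right]=\frac{h}{1+8h}\sum_{p\geq1}\frac{(1-h)^p}{p}\sum_{q=0}^{p-1}\binom{2q}{q}h^q=\frac{h}{1+8h}\int_0^{1-h}\frac{\mathrm du}{(1-u)\sqrt{1-4hu}}.\]
Let $s=\sqrt{1-4h}$. The substitution $w=\sqrt{1-4hu}$ turns the integral into
\[\int_{(1+s^2)/2}^{1}\frac{2\,\mathrm dw}{w^2-s^2}=\frac1s\log\frac{1+s}{1-s},\]
to be read as $2$ when $s=0$. This proves the formula.

Finally, $y=1-4h$ decreases continuously from $1$ to $0$ as $\lambda$ increases from $0$ to $\lambda_c$, and
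\[d(\lambda)=\frac{1-y}{2(3-2y)}\sum_{k\geq0}\frac{y^k}{2k+1}=\frac16-\frac{1}{3-2y}\sum_{k\geq2}\frac{y^k}{4k^2-1}.\]
The last expression is continuous and strictly decreasing in $y\in[0,1]$. It equals $\frac16$ at $y=0$ and $0$ at $y=1$.
\end{proof}

\subsection{Conclusion}

We call a $\theta$-sequence $(n,g)$ \emph{flat} if $r(n+j,g)-r(n,g)\to0$ for every $j\in\Z$.

\begin{lem}\label{lem_flat}
Along a flat $\theta$-sequence, $r(n,g)\to\lambda(\theta)$.
\end{lem}

\begin{proof}
Since $r(n,g)\in[0,1]$, it is enough to identify every subsequential limit $\lambda$. We have $\lambda>0$ by Lemma~\ref{lem_bounded}, in which $D\to\frac{12}{1-2\theta}$. By flatness, Proposition~\ref{prop_local} applies along the subsequence, so $\lambda\leq\lambda_c$ and $T_{n,g}\to\TT_\lambda$. As $1/\deg(\rho)$ is a bounded function of the ball of radius $1$, we can pass to the limit in \eqref{eqn_euler}. By Proposition~\ref{prop_degree}, this gives $d(\lambda)=\frac{1-2\theta}{6}$, that is, $\lambda=\lambda(\theta)$.
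\end{proof}

It remains to remove the flatness assumption.

\begin{prop}\label{prop_ratio}
Along every $\theta$-sequence, $r(n,g)\to\lambda(\theta)$.
\end{prop}

\begin{proof}
Let $K=\lfloor n^{1/3}\rfloor$. For integers $m$ with $|m-n|\leq2K^2$, set
\[u(m)=r(m,g)-\frac{m-n}{n}.\]
Since $K^2=o(n)$, we have $u(m)-r(m,g)\to0$ uniformly in $m$. For $n$ large enough, $u$ is nonincreasing by Lemma~\ref{lem_monotone}, and its total decrease is at most $2$ because $0\leq r\leq1$.

Cut $[n,n+2K^2]$ into $K$ intervals of length $2K$. On one of them, $u$ decreases by at most $2/K$. Let $m^+$ be the midpoint of this interval, and define $m^-$ in the same way from $[n-2K^2,n]$. Then $(m^+,g)$ and $(m^-,g)$ are flat $\theta$-sequences, so $u(m^+)$ and $u(m^-)$ both converge to $\lambda(\theta)$ by Lemma~\ref{lem_flat}. We conclude since
\[u(m^+)\leq u(n)=r(n,g)\leq u(m^-).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
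For every $j\in\Z$, the pairs $(n+j,g_n)$ form a $\theta$-sequence, so $r(n+j,g_n)\to\lambda(\theta)$ by Proposition~\ref{prop_ratio}. Proposition~\ref{prop_local} then shows that $T_{n,g_n}$ converges in distribution to $\TT_{\lambda(\theta)}$.
\end{proof}

\end{document}
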